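\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title[Optimal endpoint estimates for the Bergman projection]{Optimal endpoint estimates for the Bergman projection on monomial polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-sided rearrangement estimate for the Bergman projection on every bounded domain defined by finitely many monomial inequalities. It identifies all pairs of rearrangement-invariant Banach spaces between which the projection is bounded.

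In particular, we obtain the interval of $L^r$ boundedness and the optimal behavior at its endpoints. When the upper endpoint is finite, weak type holds there exactly when a certain lattice invariant equals one, which is always the case in $\C^2$. On the Hartogs triangle, the projection maps $L^{4/3}(\log L)^\alpha$ to $L^{4/3,\infty}$ if and only if $\alpha>1/3$. The estimate proposed by Huo and Wick at $\alpha=1/3$ therefore fails.

\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 46E30
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\C^n$ with Bergman kernel $K$, the Bergman projection and its absolute version are
\[
Pf(z)=\int_\Omega K(z,z')f(z')\,dV(z'),\qquad
P^+f(z)=\int_\Omega |K(z,z')|f(z')\,dV(z').
\]
We study these operators when $\Omega$ is a \emph{monomial polyhedron}, by which we mean that
\begin{equation}\label{omega}
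\Omega\cap(\C^*)^n=\{z\in(\C^*)^n:|z^{\beta_j}|<C_j,\ 1\le j\le M\},\qquad \beta_j\in\Z^n,\quad C_j>0.
\end{equation}
The number $M$ is arbitrary. The basic examples are the polydisc and the Hartogs triangle $\mathbb H=\{|z_1|<|z_2|<1\}$.

On $\mathbb H$, the projection is bounded on $L^r$ exactly for $4/3<r<4$ \cite{CZ}. Huo and Wick \cite{HW} proved that it has weak type $(4,4)$ but not weak type $(4/3,4/3)$, and suggested that it maps $L^{4/3}(\log L)^{1/3}$ to $L^{4/3,\infty}$. They also proved that on the polydisc it maps $L(\log L)^{n-1}$ to $L^{1,\infty}$. Christopherson and Koenig \cite{CK} extended the two results on $\mathbb H$ to the rational Hartogs triangles of Edholm and McNeal \cite{EM}.

The work closest to ours concerns the case $M=n$. There $\Omega$ is essentially a quotient of a polydisc, and Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM} used this to find the interval of $L^r$ boundedness. Chakrabarti and Huo \cite{CH} proved weighted restricted type estimates at its lower endpoint. They deduced weak type at the upper endpoint when a certain multiplicity $m$ equals $1$, a case for which they credit a direct proof to Tang, Tu and Zhang. They also found an example in $\C^3$ where this weak type fails. The general case $m>1$ was left open, with dimension two singled out.

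Our results are stated in terms of two integers. The cone $\mathcal C=\{x\in\R^n:\beta_j\cdot x\ge0\text{ for all }j\}$ lies in $[0,\infty)^n$ because $\Omega$ is bounded. Let $\V$ be the set of primitive integer vectors on its extreme rays. Write $\one=(1,\dots,1)$ and $\sigma(x)=\one\cdot x$, and put
\[
N=\max_{v\in\V}\sigma(v),\qquad p=\frac{2N}{N+1},\qquad q=\frac{2N}{N-1},\qquad
\Gamma=\{\gamma\in\Z^n:\gamma\cdot v\ge1\text{ for all }v\in\V\},
\]
with $N=1$ if $\V$ is empty. We say that $\Omega$ is of \emph{polydisc type} if $N=1$ and of \emph{Hartogs type} if $N\ge2$. In the second case we put
\begin{equation}\label{nu}
\nu=\max_{\gamma\in\Gamma}\ \dim\operatorname{span}\{v\in\V:\sigma(v)=N,\ \gamma\cdot v=1\}.
\end{equation}
We will see that $1\le\nu\le n-1$. When $M=n$, the number $N$ is the complexity introduced in \cite{BCEM}, and the multiplicity of \cite{CH} is $m=\#\{v\in\V:\sigma(v)=N\}\ge\nu$. For $\mathbb H$ we have $\V=\{(1,0),(1,1)\}$, $N=2$ and $\nu=1$.

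Let $\mu$ be Lebesgue measure on $\Omega$, normalized to have mass one, and let $f^*$ be the decreasing rearrangement of $|f|$ with respect to $\mu$. For $0<t<1$ define
\[
Hf(t)=\begin{cases}
\displaystyle\int_t^1f^*(s)\log^{n-1}\Big(\frac{es}t\Big)\frac{ds}s,&N=1,\\[10pt]
\displaystyle\Big(\frac1t\int_t^1f^*(s)^q\log^{\nu-1}\Big(\frac{es}t\Big)ds\Big)^{1/q},&N\ge2.
\end{cases}
\]
We prove the following for every monomial polyhedron. The first item is the main result.
\begin{enumerate}
\item For bounded $f$ and $g$, with constants depending only on $\Omega$,
\[
\sup_{\tilde f^*\le f^*,\ \tilde g^*\le g^*}|\langle P\tilde f,\tilde g\rangle|\ \approx\ \mathcal B(f,g):=\int_0^1\big(g^*Hf+f^*Hg\big)\,dt.
\]
Consequently $P$ is bounded between rearrangement-invariant spaces $X$ and $Y$ if and only if $H$ is bounded from $X$ to $Y$ and from $Y'$ to $X'$. (Theorem \ref{main})
\item For $1<r<\infty$, $P$ is bounded on $L^r$ if and only if $p<r<q$. (Theorem \ref{range})
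\item If $N\ge2$, then $(Pf)^*(t)\lesssim t^{-1/q}\log^{(\nu-1)/q}(e/t)\|f\|_q$, and this rate is attained by a bounded function. So $P$ has weak type $(q,q)$ if and only if $\nu=1$. This always holds in $\C^2$. (Theorem \ref{endpoints})
\item If $N\ge2$, then $P$ maps $L^p(\log L)^\alpha$ to $L^{p,\infty}$ if and only if $\alpha>\nu(p-1)$. In that case it even maps into $L^p(\log L)^{\alpha-\nu(p-1)}$, and this exponent is sharp. (Theorem \ref{endpoints})
\item If $N=1$, then $L(\log L)^{n-1}$ is the largest Orlicz space that $P$ maps to $L^{1,\infty}$. (Theorem \ref{orlicz})
\end{enumerate}
The same statements hold for $P^+$. Result (3) decides the cases left open in \cite{CH}, and Result (4) answers the question in \cite{HW}. For $M>n$ the quotient representation is not available in general, and to our knowledge Result (2) is also new there.

Several ingredients come from earlier work. The comparison of polyhedra with parallelepipeds in finitely many coordinate systems is in the spirit of Nagel and Pramanik \cite{NP}, and the selection by maximal determinants goes back to \cite{NSW}. Iterating one-variable estimates, and factoring out a singular monomial to obtain weak type, are ideas used in \cite{HW}. Test functions with a single angular frequency appear in \cite{CZ,EM,Z}, and we use lacunary sums of them. The reduction to an operator on an interval follows the model of Calder\'on \cite{Cal}.

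Section 2 contains notation and auxiliary lemmas. In Section 3 we dominate the Bergman kernel by product kernels without computing it. Sections 4 and 5 give matching lower and upper bounds for the two types of polyhedra. Section 6 deduces the results listed above.

\section{Preliminaries}

Constants implicit in $\lesssim$ and $\approx$ may depend on $\Omega$ and on fixed parameters. Norms and inner products on $\Omega$ refer to $\mu$, and $f^*(s)=0$ for $s\ge1$. We write $|E|$ for the Lebesgue measure of a set in logarithmic coordinates, and $\|x\|$ for the Euclidean norm.

After a dilation we may assume that $\Omega$ lies in the unit polydisc. Put $z_k=e^{-x_k+\ii\theta_k}$. Up to a null set, $\Omega$ becomes $\Delta\times\T^n$, where
\[
\Delta=\{x:\beta_j\cdot x\ge-\log C_j\text{ for all }j\}\subset[0,\infty)^n,\qquad d\mu=c\,e^{-2\sigma(x)}dx\,d\theta.
\]
If $\Delta_0$ is the convex hull of the vertices of $\Delta$, then $\Delta=\Delta_0+\mathcal C$. Thus the points of $\Delta$ are exactly the sums
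\begin{equation}\label{mink}
x=x^0+\sum_{v\in\V}s_vv,\qquad x^0\in\Delta_0,\quad s_v\ge0.
\end{equation}
For $\xi$ in the open cone $\Xi=\{\xi:\xi\cdot v>0\text{ for all }v\in\V\}$, let
\[
h_\xi(x)=\xi\cdot x-\min_{y\in\Delta}\xi\cdot y,\qquad
\varphi(\xi)=\int_\Delta e^{-2\xi\cdot x}dx,\qquad \psi(\xi)=\int_\Delta e^{-2h_\xi(x)}dx.
\]
In the representation \eqref{mink} we have
\begin{equation}\label{growth}
h_\xi(x)\ge\sum_v s_v\,\xi\cdot v.
\end{equation}

Square-integrable holomorphic functions extend across the coordinate hyperplanes. Hence the monomials $z^{\gamma-\one}$, $\gamma\in\Gamma$, form an orthogonal basis of the Bergman space, and their squared norms are a fixed multiple of $\varphi(\gamma)$. For $S\subset\V$ set
\begin{gather*}
\Gamma_S=\{\gamma\in\Z^n:\gamma\cdot v=1\text{ for }v\in S,\ \gamma\cdot v\ge2\text{ for }v\in\V\setminus S\},\\
k_S(x,y,\theta)=\sum_{\gamma\in\Gamma_S}\frac{e^{-\gamma\cdot(x+y)+\ii\gamma\cdot\theta}}{\varphi(\gamma)},\\
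P_S^+f(x,\theta)=\int_{\Delta\times\T^n}e^{\sigma(x+y)}|k_S(x,y,\theta-\theta')|\,f(y,\theta')\,e^{-2\sigma(y)}dy\,d\theta'.
\end{gather*}
The series converges absolutely for $x,y$ interior to $\Delta$. Since the sets $\Gamma_S$ partition $\Gamma$,
\begin{equation}\label{pieces}
P^+f\lesssim\sum_{S\subset\V}P_S^+f\qquad(f\ge0).
\end{equation}

\begin{lem}\label{rank}
If $N\ge2$, then $1\le\nu\le n-1$.
\end{lem}
\begin{proof}
Take $v\in\V$ with $\sigma(v)=N$. Since $v$ is primitive, $\gamma_0\cdot v=1$ for some $\gamma_0\in\Z^n$. The sum $\beta$ of those $\beta_j$ that are orthogonal to $v$ is positive on $\V\setminus\{v\}$. So $\gamma_0+k\beta\in\Gamma$ for large $k$, and $\nu\ge1$. On the other hand, the span in \eqref{nu} is orthogonal to $N\gamma-\one$, which is nonzero because $N\ge2$.
\end{proof}

For each vertex $x_0$ of $\Delta$ and each edge issuing from it, fix an \emph{edge vector} $w\ne0$ such that $x_0+w$ lies on that edge. A \emph{frame} is a vertex $x_0$ together with $n$ linearly independent edge vectors $w_1,\dots,w_n$ at $x_0$. There are finitely many frames. Given a frame, we write $y=\sum_it_i(y)w_i$ for $y\in\R^n$.

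\begin{lem}\label{frame}
Suppose that $\xi\cdot v\ge1/4$ for all $v\in\V$. There is a frame with $h_\xi(x_0)=0$ for which the numbers $\lambda_i=1+\xi\cdot w_i\ge1$ satisfy
\begin{gather}
\sum_i\lambda_i|t_i(x-x_0)|\lesssim1+h_\xi(x)\qquad(x\in\Delta),\label{box}\\
\int_\Delta(1+h_\xi)^ke^{-2h_\xi}dx\approx\psi(\xi)\approx\prod_i\lambda_i^{-1}\qquad(k\ge0).\label{moments}
\end{gather}
The constants do not depend on $\xi$.
\end{lem}
\begin{proof}
Choose a vertex $x_0$ with $h_\xi(x_0)=0$. Its edge vectors $w$ generate a pointed cone containing $\Delta-x_0$. Put $\lambda_w=1+\xi\cdot w$ and write $x-x_0=\sum s_ww$ with $s_w\ge0$. Pointedness and \eqref{growth} give $\sum s_w\lesssim\|x-x_0\|\lesssim1+h_\xi(x)$. Since $\sum s_w\,\xi\cdot w=h_\xi(x)$, we get $\sum s_w\lambda_w\lesssim1+h_\xi(x)$.

Among the vectors $w/\lambda_w$, choose $n$ whose determinant has the largest modulus. Cramer's rule gives $\lambda_i|t_i(w)|\le\lambda_w$ for every $w$, and \eqref{box} follows. The upper bounds in \eqref{moments} follow from \eqref{box}. For the lower bounds, note that $h_\xi\le1$ on the simplex in $\Delta$ with vertices $x_0$ and $x_0+w_i/\lambda_i$.
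\end{proof}

We use the partition of unity for a slowly varying metric.

\begin{lem}[{\cite[Theorem 1.4.10]{Hor}}]\label{partition}
Let a norm $\|\cdot\|_\xi$ on $\R^n$ be given for each $\xi$ in an open set $\Xi$. Suppose that $\|\zeta\|_\xi<1$ implies $\xi+\zeta\in\Xi$ and $\frac12\|\cdot\|_\xi\le\|\cdot\|_{\xi+\zeta}\le2\|\cdot\|_\xi$. Then there are balls $B_l=\{\xi:\|\xi-\xi_l\|_{\xi_l}<1\}$ with bounded overlap and nonnegative $\chi_l\in C_c^\infty(B_l)$ such that $\sum\chi_l=1$ on $\Xi$ and
\[
|\partial_{\zeta_1}\cdots\partial_{\zeta_k}\chi_l(\xi)|\lesssim_k\|\zeta_1\|_\xi\cdots\|\zeta_k\|_\xi.
\]
\end{lem}

The next lemma is a half-plane form of the polydisc estimate in \cite{HW}. Let
\[
Ag(s,\theta)=\int_{\R^2}\frac{g(s',\theta')\,ds'\,d\theta'}{(|s|+|s'|+|\theta-\theta'|)^2},\qquad
\Psi_k(s)=\min(s,s^2)(1+\log^+s)^k.
\]
The function $\Psi_k$ is doubling and satisfies $\Psi_k(cs)\le c\Psi_k(s)$ for $0\le c\le1$. It is comparable to the convex function $\int_0^s\Psi_k(\lambda)\,d\lambda/\lambda$.

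\begin{lem}\label{model}
The tensor power $A^{\otimes n}$ is bounded on $L^r(\R^{2n})$ for $1<r<\infty$, and $|\{A^{\otimes n}g>1\}|\lesssim\int\Psi_{n-1}(g)$ for $g\ge0$.
\end{lem}
\begin{proof}
Young's inequality in $\theta$ reduces the $L^r$ bound for $A$ to Hilbert's inequality for the kernel $(|s|+|s'|)^{-1}$. The function $|s|+|s'|+|\theta-\theta'|$ is Lipschitz and dominates the Euclidean distance. So $A$ is a Calder\'on--Zygmund operator and has weak type $(1,1)$. Splitting $g$ at height $\lambda$ gives
\[
|\{Ag>\lambda\}|\lesssim\int\min\big(g/\lambda,(g/\lambda)^3\big).
\]
Thus $|\{Ag>1\}|\lesssim\int\Psi_0(g)$, and integration against $\Psi_k(\lambda)\,d\lambda/\lambda$ gives $\int\Psi_k(Ag)\lesssim\int\Psi_{k+1}(g)$. Apply these estimates in one pair of variables at a time.
\end{proof}

By Ryff's theorem \cite[Chapter 2, \S7]{BS}, every measurable $f$ satisfies $|f|=f^*\circ\tau$ for some measure-preserving map $\tau:\Omega\to(0,1)$. This gives the following reduction.

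\begin{lem}\label{reduce}
Suppose that
\begin{equation}\label{key}
\int_EP^+F\,d\mu\lesssim t\,Hf(t/2)
\end{equation}
whenever $\mu(E)=t\le1/2$, $F\ge0$, and $F^*(s)\le f^*(s+t)$ for all $s$. Then $\int(P^+f)g\,d\mu\lesssim\mathcal B(f,g)$ for all $f,g\ge0$.
\end{lem}
\begin{proof}
Write $f=f^*\circ\tau$, and for $j\ge1$ let $f_j$ be the part of $f$ on $\{2^{-j}<\tau\le2^{1-j}\}$. Then $f_j\le f^*(2^{-j})$, and $f_{\le j}=f_1+\dots+f_j$ has rearrangement $f^*(s+2^{-j})$. Decompose $g$ in the same way, using its own map. Since $P^+$ is positive and symmetric,
\begin{align*}
\int(P^+f)g\,d\mu&\le\sum_j\int\big(g_jP^+f_{\le j}+f_jP^+g_{\le j}\big)d\mu\\
&\lesssim\sum_j2^{-j}\big(g^*(2^{-j})Hf(2^{-j-1})+f^*(2^{-j})Hg(2^{-j-1})\big).
\end{align*}
The last sum is at most $4\mathcal B(f,g)$, because $f^*,g^*,Hf$ and $Hg$ are nonincreasing.
\end{proof}

\section{Estimates for the Bergman kernel}

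Call $a\in\R^n$ \emph{admissible} for $S$ if $a\cdot v<1$ for $v\in S$ and $a\cdot v<2$ for $v\in\V\setminus S$. Let $T_{a,b}$ be the operator on $(\Delta\times\T^n,dx\,d\theta)$ with kernel $e^{a\cdot x+b\cdot y}|k_S(x,y,\theta-\theta')|$. Thus
\begin{equation}\label{conj}
e^{(a-\one)\cdot x}P_S^+f=T_{a,b}\big(e^{-(b+\one)\cdot y}f\big).
\end{equation}

\begin{thm}\label{kernel}
If $a$ and $b$ are admissible for $S$, then $T_{a,b}$ is bounded on $L^r(dx\,d\theta)$ for $1<r<\infty$, and $|\{T_{a,b}G>1\}|\lesssim\int\Psi_{n-1}(G)\,dx\,d\theta$ for $G\ge0$.
\end{thm}
\begin{proof}
For each frame put $\rho_i(x,y,\theta)=|t_i(x-x_0)|+|t_i(y-x_0)|+|t_i(\theta)|$. We will prove that
\begin{equation}\label{pointwise}
e^{a\cdot x+b\cdot y}|k_S(x,y,\theta)|\lesssim\sum_{\text{frames}}\ \sum_{\vartheta\in\theta+2\pi\Z^n}(1+\|\vartheta\|)^{-n-1}\prod_{i=1}^n\rho_i(x,y,\vartheta)^{-2}.
\end{equation}
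To see that this suffices, extend $G$ periodically in $\theta$ and by zero in $x$, and put $\tilde G=(1+\|\theta\|)^{-n-1}G$. For $\theta\in[0,2\pi]^n$, \eqref{pointwise} bounds $T_{a,b}G$ by a constant times a finite sum of functions $A^{\otimes n}\tilde G$, each formed in the coordinates of one frame. Since $\|\tilde G\|_r\lesssim\|G\|_r$ and $\int\Psi_{n-1}(\tilde G)\lesssim\int\Psi_{n-1}(G)$, Lemma \ref{model} gives both conclusions.

\emph{Step 1: a partition of the frequencies.} For $\xi\in\Xi$ define
\[
\|\zeta\|_\xi=8\sup_{x,y\in\Delta}\frac{|\zeta\cdot(x-y)|}{1+h_\xi(x)+h_\xi(y)}.
\]
This is finite by \eqref{growth}, and it is a norm because $\Delta$ has interior points. Letting $x$ tend to infinity in a direction $v\in\V$ gives
\begin{equation}\label{ray}
|\zeta\cdot v|\le\tfrac18\|\zeta\|_\xi\ \xi\cdot v.
\end{equation}
Suppose $\|\zeta\|_\xi<1$. Then $\xi+\zeta\in\Xi$ by \eqref{ray}. If $h_\xi(x_0)=0$, then $|\zeta\cdot(x-x_0)|\le(1+h_\xi(x))/8$. So the minimum of $(\xi+\zeta)\cdot(x-x_0)$ on $\Delta$ lies in $[-1/8,0]$, and
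\begin{equation}\label{slow}
|h_{\xi+\zeta}-h_\xi|\le\tfrac18(2+h_\xi).
\end{equation}
Therefore the norms at $\xi$ and $\xi+\zeta$ agree within a factor $2$. Let $\xi_l,B_l,\chi_l$ be given by Lemma \ref{partition}.

Next let $\chi(\xi)=\prod_{v\in\V}\eta_v(\xi\cdot v)$, with smooth functions $\eta_v$ chosen as follows. For $v\in S$, $\eta_v$ is supported in $[1-\epsilon,1+\epsilon]$ and $\eta_v(1)=1$. For $v\notin S$, $\eta_v$ vanishes on $(-\infty,2-\epsilon]$ and equals $1$ on $[2,\infty)$. If $\epsilon\le1/2$, the restriction of $\chi$ to $\Z^n$ is the indicator of $\Gamma_S$.

By admissibility we can fix $\epsilon$ and $0<\delta<1$ so that $a\cdot v$ and $b\cdot v$ are at most $(1-\delta)\xi\cdot v$ for all $v\in\V$ and $\xi\in\operatorname{supp}\chi$. By \eqref{mink} and \eqref{growth}, the function
\[
F(\xi)=\frac{e^{a\cdot x+b\cdot y-\xi\cdot(x+y)}}{\varphi(\xi)}=\frac{e^{a\cdot x+b\cdot y-h_\xi(x)-h_\xi(y)}}{\psi(\xi)}
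\]
then satisfies
\begin{equation}\label{size}
F(\xi)\lesssim\psi(\xi)^{-1}e^{-\delta(h_\xi(x)+h_\xi(y))}\qquad(\xi\in\operatorname{supp}\chi).
\end{equation}

\emph{Step 2: one piece of the partition.} Suppose that $B_l$ meets $\operatorname{supp}\chi$. By \eqref{ray}, $\xi\cdot v\ge1/4$ for all $\xi\in B_l$ and $v\in\V$. Take the frame and the numbers $\lambda_i$ that Lemma \ref{frame} assigns to $\xi_l$. Then
\begin{equation}\label{norm}
\|\zeta\|_{\xi_l}\approx\max_i|\zeta\cdot w_i|/\lambda_i.
\end{equation}
The upper bound follows from \eqref{box}, and the lower bound by testing on the points $x_0+w_i/\lambda_i$ and $x_0$. For $\xi\in B_l$, \eqref{slow} gives $h_\xi\le2$ on the simplex spanned by these points. Hence $\psi(\xi)^{-1}\lesssim\prod\lambda_i$.

To differentiate $F$ at a point $\xi\in B_l$, fix $x_1\in\Delta$ with $h_\xi(x_1)=0$ and write
\[
F(\xi')=e^{a\cdot x+b\cdot y}\,e^{-\xi'\cdot(x+y-2x_1)}\Big/\int_\Delta e^{-2\xi'\cdot(u-x_1)}du.
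\]
Since $|\zeta\cdot(u-x_1)|\le\|\zeta\|_\xi(1+h_\xi(u))$ for $u\in\Delta$, the quotient rule and \eqref{moments} give
\[
|\partial_{\zeta_1}\cdots\partial_{\zeta_k}F(\xi)|\lesssim_k(1+h_\xi(x)+h_\xi(y))^kF(\xi)\,\|\zeta_1\|_\xi\cdots\|\zeta_k\|_\xi.
\]
The function $\chi$ obeys the same derivative bounds as $\chi_l$, by \eqref{ray} and because each $\eta_v'$ has compact support.

Now use the variables $s_i=(\xi-\xi_l)\cdot w_i/\lambda_i$. By \eqref{slow}--\eqref{norm}, the function $\chi\chi_lF$ is supported in a fixed cube, and its derivatives of any fixed order are
\[
\lesssim e^{-\delta(h_{\xi_l}(x)+h_{\xi_l}(y))/2}\prod_i\lambda_i.
\]
We have $d\xi\approx(\prod\lambda_i)\,ds$ and $(\xi-\xi_l)\cdot\vartheta=\sum s_i\lambda_it_i(\vartheta)$. Integration by parts and \eqref{box} therefore give, with $\rho_i=\rho_i(x,y,\vartheta)$,
\begin{align}
\Big|\int\chi\chi_lF\,e^{\ii\xi\cdot\vartheta}d\xi\Big|
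&\lesssim\Big(1+\sum_i\lambda_i\rho_i\Big)^{-4n-1}\prod_i\lambda_i^2\notag\\
&\lesssim(1+\|\vartheta\|)^{-n-1}\prod_i\frac{\lambda_i^2}{(1+\lambda_i\rho_i)^3}.\label{bump}
\end{align}

\emph{Step 3: summation.} Fix a frame and integers $j_1,\dots,j_n\ge0$. Consider the indices $l$ that are assigned this frame and have $2^{j_i}\le\lambda_i<2^{j_i+1}$ for all $i$. By \eqref{norm}, their balls $B_l$ have volume comparable to $\prod2^{j_i}$ and lie in a box $\{|\xi\cdot w_i|\lesssim2^{j_i}\}$ of comparable volume. By bounded overlap there are $O(1)$ such indices.

The left side of \eqref{pointwise} equals $|\sum_l\sum_{\gamma\in\Z^n}(\chi\chi_lF)(\gamma)e^{\ii\gamma\cdot\theta}|$. Apply Poisson summation for each $l$, then \eqref{bump}, and finally the inequality $\sum_{j\ge0}4^j(1+2^j\rho)^{-3}\lesssim\rho^{-2}$. This proves \eqref{pointwise}.
\end{proof}

Taking $a=-b=(1-2/r)\one$ in \eqref{conj}, we obtain for $1<r<\infty$ that
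\begin{equation}\label{strong}
P_S^+\text{ is bounded on }L^r(\Omega)\text{ if }|1-2/r|\one\text{ is admissible for }S.
\end{equation}
This applies to every $S$ when $|1-2/r|<1/N$. Hence $P^+$ is bounded on $L^r(\Omega)$ for $p<r<q$.

\section{Estimates for the Bergman projection on polyhedra of polydisc type}

In this section $N=1$, so $\V$ consists of standard basis vectors.

\begin{thm}\label{low1}
For bounded $f,g$ there are $\tilde f,\tilde g$ with $\tilde f^*\le f^*$, $\tilde g^*\le g^*$ and $\langle P\tilde f,\tilde g\rangle\gtrsim\int_0^1g^*Hf\,dt$.
\end{thm}
\begin{proof}
Let $\K$ be the cone generated by $\Delta-x_0$, where $x_0$ is a vertex. It is rational and pointed, and it contains $\mathcal C$. Choose faces $\{0\}=\K_0\subset\K_1\subset\dots\subset\K_n=\K$ with $\dim\K_i=i$, and edge vectors $w_i\in\K_i\setminus\K_{i-1}$. Choose $u_i\in\Z^n$ that is nonnegative on $\K$ and vanishes there exactly on $\K_{i-1}$. Then $u_i\cdot w_l$ is zero for $l<i$ and positive for $l\ge i$. In particular both families are bases, and the $w_i$ define a frame.

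For integer vectors $j$ with $0\le j_1\le\dots\le j_n$, put
\[
\Gamma(j)=\Big\{\sum k_iu_i:k_i\in\Z,\ 2^{j_i}\le k_i<2^{j_i+1}\Big\}\subset\Gamma.
\]
This set has $2^{\sigma(j)}$ elements. Each $\gamma\in\Gamma(j)$ satisfies $h_\gamma(x_0)=0$ and $\gamma\cdot w_i\approx2^{j_i}$. Since $\K\subset\{x:u_i\cdot x\ge0\text{ for all }i\}$, it also satisfies $\psi(\gamma)\lesssim2^{-\sigma(j)}$.

For a small fixed $\epsilon>0$ let $D_j=\{x:\epsilon2^{-j_i-1}<t_i(x-x_0)\le\epsilon2^{-j_i}\text{ for all }i\}$. These are disjoint subsets of $\Delta$. Define
\[
\phi_j(x,\theta)=1_{D_j}(x)\,e^{-\ii\sigma(\theta)}\prod_i\big(1-2^{j_i}|t_i(\theta)|/\epsilon\big)_+,\qquad\theta\in[-\pi,\pi]^n.
\]
Let $e_\gamma=z^{\gamma-\one}/\|z^{\gamma-\one}\|_2$. The Fourier transform of $(1-|t|/\delta)_+$ is nonnegative, and is at least $\delta/2$ on $[-1/\delta,1/\delta]$. So all coefficients $\langle\phi_{j'},e_\gamma\rangle$ are nonnegative, and for small $\epsilon$,
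\[
\langle\phi_{j'},e_\gamma\rangle\gtrsim2^{\sigma(j)/2}4^{-\sigma(j')}\quad\text{if }\gamma\in\Gamma(j)\text{ and }j\le j'\text{ coordinatewise}.
\]
Summing over $\gamma$, we see that $\langle P\phi_j,\phi_{j'}\rangle$ is always nonnegative, and is $\gtrsim4^{-\sigma(j')}$ when $j\le j'$.

Put $\tau_l=4^{-nl}$ and
\[
\tilde f=\sum_jf^*(\tau_{j_1+1})\phi_j,\qquad\tilde g=\sum_{l\ge0}g^*(\tau_{l+1})\phi_{(l,\dots,l)}.
\]
The supports of the $\phi_j$ with $j_1\ge l$ have total measure $O(\epsilon^{2n}\tau_l)$, which is at most $\tau_{l+1}$ for small $\epsilon$. Hence $\tilde f^*\le f^*$ and $\tilde g^*\le g^*$. The number of $j$ with $j_1=k$ and $j_n\le l$ is $\binom{l-k+n-1}{n-1}$. Therefore
\[
\langle P\tilde f,\tilde g\rangle\gtrsim\sum_{l\ge0}\tau_l\,g^*(\tau_{l+1})\sum_{k=0}^l(1+l-k)^{n-1}f^*(\tau_{k+1})\gtrsim\int_0^1g^*Hf\,dt.\qedhere
\]
\end{proof}

\begin{thm}\label{up1}
For $f\ge0$ and $\lambda>0$,
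\begin{equation}\label{mod1}
\mu\{P^+f>\lambda\}\lesssim\int\Psi_{n-1}(f/\lambda)\,d\mu.
\end{equation}
Moreover, the hypothesis of Lemma \ref{reduce} holds.
\end{thm}
\begin{proof}
By \eqref{pieces} and homogeneity, it suffices to treat one $P_S^+$ and $\lambda=1$. Write $x=(x',x'')$, where $x''$ consists of the coordinates corresponding to $S$. These coordinates of every $\gamma\in\Gamma_S$ equal $1$. So $e^{\sigma(x+y)}k_S$ does not depend on $x''$ or $y''$.

Let $\Delta'$ be the projection of $\Delta$ to the $x'$ variables. By \eqref{mink}, $\Delta'\times Q\subset\Delta$ for $Q=[R,R+1]^{\#S}$ with $R$ large. Extend $f$ by zero and put
\[
f_1(y,\theta)=1_Q(y'')\int f(y',u,\theta)e^{-2\sigma(u)}du\Big/\int_Qe^{-2\sigma(u)}du.
\]
(If $S$ is empty, $f_1=f$.) Then $P_S^+f_1=P_S^+f$, and Jensen's inequality gives $\int\Psi_{n-1}(f_1)\,d\mu\lesssim\int\Psi_{n-1}(f)\,d\mu$.

The vector $a=\one-\sum_{v\in S}v$ is admissible. By \eqref{conj}, $P_S^+f\approx T_{a,a}(e^{-2\sigma}f_1)$ where $x''\in Q$. Since $P_S^+f$ does not depend on $x''$ and $e^{-2\sigma}\le1$, Theorem \ref{kernel} gives
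\[
\mu\{P_S^+f>1\}\lesssim|\{P_S^+f>1,\ x''\in Q\}|\lesssim\int\Psi_{n-1}(e^{-2\sigma}f_1)\,dx\,d\theta\lesssim\int\Psi_{n-1}(f_1)\,d\mu.
\]
This proves \eqref{mod1}.

Now let $E,t,F,f$ be as in Lemma \ref{reduce}. For $s\ge t$, apply \eqref{mod1} to $1_E$ with $\lambda$ a large multiple of $(t/s)\log^{n-1}(es/t)$. We get $(P^+1_E)^*(s)\lesssim(t/s)\log^{n-1}(es/t)$. The $L^2$ bound for $P^+$ gives $\int_0^t(P^+1_E)^*ds\lesssim t$. Thus
\[
\int_EP^+F\,d\mu\le\int_0^1f^*(s+t)(P^+1_E)^*(s)\,ds\lesssim tf^*(t)+tHf(t)\lesssim tHf(t/2).\qedhere
\]
\end{proof}

\section{Estimates for the Bergman projection on polyhedra of Hartogs type}

In this section $N\ge2$. Note that $1-2/q=1/N$. Put
\[
\Phi(s)=s^q\big(1+\log^+(1/s)\big)^{\nu-1},\qquad\Phi(0)=0.
\]
This function is comparable to an increasing one. For $\gamma\in\Gamma$, the vector $u=N\gamma-\one$ satisfies
\begin{equation}\label{expose}
u\cdot v=0\ \text{ if }\sigma(v)=N\text{ and }\gamma\cdot v=1,\qquad u\cdot v\ge1\ \text{ for all other }v\in\V.
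\end{equation}

\begin{thm}\label{low2}
There is $c\in(0,1)$ with the following property. For every bounded $f$ there is $\tilde f$ with $\tilde f^*\le f^*$ and $(P\tilde f)^*(ct)\ge c\,Hf(t)$ for all $0<t<1$.
\end{thm}
\begin{proof}
Choose $\gamma$ attaining the maximum in \eqref{nu}, and let $u=N\gamma-\one\ne0$. By \eqref{expose}, $u$ is nonnegative on $\mathcal C$ and the cone $\mathcal F=\mathcal C\cap u^\perp$ has dimension $\nu$.

Take $x_0$ in the relative interior of the face of $\Delta$ on which $u\cdot x$ is minimal, and put $h(x)=u\cdot(x-x_0)$. Let $L$ be the linear space parallel to that face, and let $k\ge1$ be its codimension. The cone generated by $\Delta-x_0$ has the form $L\oplus\K$, where $\K\subset L^\perp$ is a $k$-dimensional polyhedral cone and $u$ is positive on $\K\setminus\{0\}$. Near $x_0$, the set $\Delta$ coincides with $x_0+L+\K$. By \eqref{growth}, $e^{-2\gamma\cdot x}$ decays exponentially in $\|x-x_0\|$ on $\Delta$. Integrating separately over $L$ and $\K$ gives
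\begin{equation}\label{mononorm}
\int_\Delta e^{-2\gamma\cdot x-2^{j+1}h(x)}dx\lesssim\tau_j:=2^{-jk}\qquad(j\ge0).
\end{equation}

Let $Z_j=\{x\in\Delta:\epsilon2^{-j-1}<h(x)\le\epsilon2^{-j}\}$. Let $D_j$ be the part of $Z_j$ where the $L$-component of $x-x_0$ has norm less than $\epsilon$. The $D_j$ lie in a fixed ball, and for small $\epsilon$ the volume $|D_j|$ is a constant multiple of $\epsilon^n\tau_j$. Fix $\epsilon$ so small that $\mu(\bigcup_{l\ge j}D_l\times\T^n)\le\tau_{j+1}$ for all $j$. With $a_j=f^*(\tau_{j+1})$, the function
\[
\tilde f(x,\theta)=\sum_{j\ge0}a_j1_{D_j}(x)e^{\ii(\gamma+2^ju-\one)\cdot\theta}
\]
then satisfies $\tilde f^*\le f^*$. Since $\gamma+2^ju\in\Gamma$, its projection is
\[
P\tilde f=e^{\ii(\gamma-\one)\cdot\theta}\sum_jc_j(x)e^{\ii2^ju\cdot\theta},\qquad
c_j(x)=a_je^{-(\gamma-\one)\cdot x-2^jh(x)}\frac{\int_{D_j}e^{-(\gamma+\one)\cdot y-2^jh(y)}dy}{\int_\Delta e^{-2\gamma\cdot y-2^{j+1}h(y)}dy}.
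\]
The quotient is bounded below by \eqref{mononorm}. Also $-(\gamma-\one)\cdot x=2\sigma(x)/q-u\cdot x/N$. Hence
\begin{equation}\label{coef}
c_j(x)\gtrsim a_je^{2\sigma(x)/q}\qquad(x\in Z_j).
\end{equation}
A sum $2^j+2^l$ determines the pair $\{j,l\}$. So for fixed interior $x$, the mean of $|P\tilde f|^4$ over $\T^n$ is at most $2(\sum c_j(x)^2)^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{pz}
|P\tilde f(x,\cdot)|\ge2^{-1/2}\sup_jc_j(x)\quad\text{on at least one eighth of }\T^n.
\end{equation}

For $R\ge0$, the set $\mathcal F_R=\{y\in\mathcal F:R\le\sigma(y)\le R+1\}$ has $\nu$-dimensional measure comparable to $(1+R)^{\nu-1}$. The projection of $D_j$ to $\mathcal F^\perp$ has measure $\gtrsim\tau_j$, because $D_j$ lies in a fixed ball. By Fubini's theorem, $|D_j+\mathcal F_R|\gtrsim\tau_j(1+R)^{\nu-1}$. Moreover $D_j+\mathcal F_R\subset Z_j$, and $R\le\sigma\le R+O(1)$ on this set.

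Given $\lambda>0$, take $R=\frac q2\log^+(\lambda/a_j)$ for each $j$ with $a_j>0$. The $Z_j$ are disjoint, so \eqref{coef} and \eqref{pz} give, for some $c_0>0$,
\begin{equation}\label{lowmod}
\mu\{|P\tilde f|>c_0\lambda\}\gtrsim\sum_j\tau_j\Phi\big(\min(1,a_j/\lambda)\big)\gtrsim\int_0^1\Phi\big(\min(1,f^*(s)/\lambda)\big)ds.
\end{equation}
It remains to show that the last integral is $\gtrsim t$ when $\lambda=Hf(t)>0$. If $f^*(t)\ge\lambda$, the interval $(0,t)$ contributes $t$. Otherwise, for $s\ge t$ we have both $f^*(s)<\lambda$ and $f^*(s)^q(s-t)/t\le\lambda^q$. Hence $2(\lambda/f^*(s))^q\ge s/t$, and
\[
\int_t^1\Phi(f^*(s)/\lambda)\,ds\gtrsim\lambda^{-q}\int_t^1f^*(s)^q\log^{\nu-1}(es/t)\,ds=t.\qedhere
\]
\end{proof}

The next estimate matches \eqref{lowmod}.

\begin{thm}\label{up2}
For $f\ge0$ and $\lambda>0$,
\begin{equation}\label{mod2}
\mu\{P^+f>\lambda\}\lesssim\int\Phi(f/\lambda)\,d\mu.
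\end{equation}
Moreover, the hypothesis of Lemma \ref{reduce} holds.
\end{thm}
\begin{proof}
Again it suffices to treat $\lambda=1$ and one $P_S^+$ with $\Gamma_S\ne\emptyset$. Let $S_0=\{v\in S:\sigma(v)=N\}$. If $S_0$ is empty, then $\one/N$ is admissible, so $P_S^+$ is bounded on $L^q$ by \eqref{strong}. Since $s^q\le\Phi(s)$, Chebyshev's inequality settles this case.

Otherwise let $W=\operatorname{span}S_0$, so that $1\le\dim W\le\nu$. Let $\Delta'$ be the orthogonal projection of $\Delta$ to $W^\perp$. For every $\gamma\in\Gamma_S$, the vector $\gamma-\one/N$ is orthogonal to $W$. So $e^{\sigma(x)/N}k_S(x,y,\theta)$ is constant in $x$ along the fibers of this projection. Therefore
\[
U=e^{-2\sigma(x)/q}P_S^+f
\]
is a function on $\Delta'\times\T^n$. We claim that, with Lebesgue measure on that set,
\begin{equation}\label{quot}
\|U\|_{L^r(\Delta'\times\T^n)}\lesssim\|f\|_{L^r(\Omega)}\qquad(2\le r<\infty).
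\end{equation}

Fix $\gamma\in\Gamma_S$, and put $u=N\gamma-\one$ and $\eta=\epsilon(Nu-\one)$. By \eqref{expose}, $\eta\cdot v<0$ for $v\in S_0$ and $\eta\cdot v\ge0$ for $v\in\V\setminus S_0$. For small $\epsilon>0$, the vector $a=\one/N+\eta$ is thus admissible. So is $b=-(1-2/r)\one$. Theorem \ref{kernel} and \eqref{conj} give
\[
\int_{\Delta\times\T^n}U^re^{r\eta\cdot x}dx\,d\theta\lesssim\|f\|_r^r.
\]
Delete the terms with $v\in S_0$ from \eqref{mink}. This shows that each fiber contains a set $x^1+\operatorname{cone}(S_0)$ with $\eta\cdot x^1\ge\min_{\Delta_0}\eta\cdot x$. The integral of $e^{r\eta\cdot x}$ over a fiber is therefore bounded below, uniformly in the fiber. This proves \eqref{quot}.

Split $f$ at height $\lambda$ and use \eqref{quot} with $r=2$ and $r=q+1$. We get
\[
|\{U>\lambda\}|\lesssim\int\min\big((f/\lambda)^2,(f/\lambda)^{q+1}\big)d\mu.
\]
Since $2<q<q+1$, integration against $\Phi(\lambda)\,d\lambda/\lambda$ yields
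\begin{equation}\label{Umod}
\int_{\Delta'\times\T^n}\Phi(U)\lesssim\int\Phi(f)\,d\mu.
\end{equation}

Now fix a fiber and a value of $\theta$ with $U>0$. Where $P_S^+f>1$ we have $\sigma(x)\ge R:=\frac q2\log^+(1/U)$. The part of the fiber where $s\le\sigma\le s+1$ has diameter $O(1+s)$, because $\Delta\subset[0,\infty)^n$. It also lies in a slab of bounded width, because $\sigma$ does not vanish on $W$. Its measure is thus $O((1+s)^{\nu-1})$. So the integral of $e^{-2\sigma}$ over the part of the fiber where $P_S^+f>1$ is
\[
\lesssim(1+R)^{\nu-1}e^{-2R}\lesssim\Phi(U).
\]
Integrating over $\Delta'\times\T^n$ and using \eqref{Umod} proves \eqref{mod2}.

Finally let $E,t,F,f$ be as in Lemma \ref{reduce}, and put
\[
\lambda_0=\Big(\frac1t\int_0^1F^*(s)^q\log^{\nu-1}(e+s/t)\,ds\Big)^{1/q}\le Hf(t).
\]
We may assume $0<\lambda_0<\infty$. Let $R\ge1$. Where $F^*(s)\ge\lambda_0/(1+s/t)$, we have
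\[
\Phi\Big(\frac{F^*(s)}{R\lambda_0}\Big)\lesssim\frac{\log^{\nu-1}(eR)}{R^q}\,\frac{F^*(s)^q}{\lambda_0^q}\log^{\nu-1}(e+s/t).
\]
For the other $s$, the left side is $\lesssim R^{-2}(1+s/t)^{-2}$. Hence \eqref{mod2} gives $\mu\{P^+F>R\lambda_0\}\lesssim tR^{-2}$. Integrating in $R$, we obtain $\int_EP^+F\,d\mu\lesssim t\lambda_0\le tHf(t/2)$.
\end{proof}

\section{Rearrangement-invariant and weak-type estimates}

By a rearrangement-invariant space we mean a rearrangement-invariant Banach function space in the sense of \cite{BS}. We use the same letter $X$ for its representation on $(0,1)$, and write $X'$ for its associate space. We say that $P$ \emph{maps $X$ to $Y$} if $\|Pf\|_Y\lesssim\|f\|_X$ for bounded $f$. Each positive result below holds for $P^+$. In those cases the Bergman integral converges absolutely almost everywhere, and obeys the estimate, for every $f\in X$.

\begin{thm}\label{main}
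Let $\Omega$ be a monomial polyhedron. For all measurable $f,g$,
\[
\int(P^+|f|)\,|g|\,d\mu\lesssim\mathcal B(f,g).
\]
For bounded $f,g$ there are $\tilde f,\tilde g$ with $\tilde f^*\le f^*$, $\tilde g^*\le g^*$ and $|\langle P\tilde f,\tilde g\rangle|\gtrsim\mathcal B(f,g)$. For rearrangement-invariant spaces $X,Y$, the following are equivalent:
\begin{enumerate}
\item $P$ maps $X$ to $Y$;
\item $P^+$ is bounded from $X$ to $Y$;
\item $\|Hf\|_Y\lesssim\|f\|_X$ and $\|Hg\|_{X'}\lesssim\|g\|_{Y'}$ for all $f,g$.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bound follows from Lemma \ref{reduce} and Theorems \ref{up1} and \ref{up2}. For the lower bound, self-adjointness lets us assume that $\int g^*Hf\ge\mathcal B(f,g)/2$. If $N=1$, use Theorem \ref{low1}. If $N\ge2$, take $\tilde f$ from Theorem \ref{low2}. By Ryff's theorem there is $\tilde g$ with $\tilde g^*=g^*$ and
\[
\langle P\tilde f,\tilde g\rangle=\int_0^1(P\tilde f)^*g^*\,dt\ge c^2\int_0^1Hf(t)\,g^*(ct)\,dt\ge c^2\int_0^1g^*Hf\,dt.
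\]

Since $Hf$ and $Hg$ are nonincreasing, duality shows that (3) is equivalent to $\mathcal B(f,g)\lesssim\|f\|_X\|g\|_{Y'}$. This inequality implies (2) by the upper bound, and (2) implies (1). By the lower bound, (1) implies the inequality for bounded $f,g$. Monotone convergence extends it to all $f,g$.
\end{proof}

For $1<r<\infty$ and real $\alpha$, let $L^r(\log L)^\alpha$ be the Orlicz space whose Young function behaves like $s^r\log^\alpha s$ for large $s$. With $\ell(t)=\log(e/t)$, its norm is comparable to $(\int_0^1(f^*)^r\ell^\alpha dt)^{1/r}$, and its associate space is $L^{r'}(\log L)^{-\alpha r'/r}$; see \cite{BR}.

\begin{thm}\label{endpoints}
Let $N\ge2$ and $\omega(t)=t^{-1/q}\ell(t)^{(\nu-1)/q}$.
\begin{enumerate}
\item We have $(P^+|f|)^*\lesssim\omega\,\|f\|_q$, and some bounded $f_0$ has $(Pf_0)^*(t)\approx\omega(t)$ for small $t$. Thus $P$ has weak type $(q,q)$ if and only if $\nu=1$. In particular it does so whenever $n=2$.
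\item Let $X$ be a rearrangement-invariant space, and let $Y$ be any of $L^1$, $L^{p,\infty}$, $L^p$. Then $P$ maps $X$ to $Y$ if and only if $\omega\in X'$. For $X=L^p(\log L)^\alpha$ this means $\alpha>\nu(p-1)$. In particular $P$ never has weak type $(p,p)$.
\item $P$ maps $L^p(\log L)^\alpha$ to $L^p(\log L)^\beta$ if and only if $\alpha>\nu(p-1)$ and $\beta\le\alpha-\nu(p-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
A dyadic decomposition gives $Hf(t)\lesssim\sum_{k\ge0}2^{k/q}(1+k)^\nu f^*(2^kt)$. The norm of $f^*(2^k\cdot)$ in $L^p(\log L)^\alpha$ is at most a constant times $2^{-k/p}(1+k)^{|\alpha|/p}$ times that of $f$. Since $p<q$, it follows that $H$ is bounded on every $L^p(\log L)^\alpha$.

In particular $\|Hf\|_p\lesssim\|f\|_p\lesssim\int f^*\omega$. Also $Hg\le\omega\|g\|_q$. Theorem \ref{main} therefore gives
\begin{equation}\label{dual}
\int(P^+|f|)\,|g|\,d\mu=\int|f|\,P^+|g|\,d\mu\lesssim\|g\|_q\int_0^1f^*\omega\,dt.
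\end{equation}

(1) For the upper bound take $f=1_E$ in \eqref{dual} and use $\int_0^t\omega\approx t\omega(t)$. For the lower bound apply Theorem \ref{low2} to $f=1$, noting that $H1\approx\omega$ on $(0,1/2)$. The last assertion follows from Lemma \ref{rank}.

(2) If $\omega\in X'$, then $P^+$ maps $X$ to $L^p$ by \eqref{dual}. If $P$ maps $X$ to $L^1$, then Theorem \ref{main} gives $H1\in X'$, so $\omega\in X'$. Since $L^p\subset L^{p,\infty}\subset L^1$, the equivalence follows. For $X=L^p(\log L)^\alpha$ the condition reads $\int_0^1\ell(t)^{\nu-1-\alpha q/p}dt/t<\infty$, that is, $\alpha>\nu p/q=\nu(p-1)$.

(3) Let $X$ and $Y$ be the two spaces. By (2) we may assume $\alpha q/p>\nu$. Fubini's theorem gives
\[
\|Hg\|_{X'}^q\approx\int_0^1g^*(s)^q\int_0^\infty\frac{(1+y)^{\nu-1}}{(\ell(s)+y)^{\alpha q/p}}\,dy\,ds\approx\int_0^1g^*(s)^q\ell(s)^{\nu-\alpha q/p}ds.
\]
So $H$ maps $Y'$ to $X'$ exactly when $\beta\le\alpha-\nu(p-1)$. In that case $X\subset Y$, so $H$ also maps $X$ to $Y$. Now apply Theorem \ref{main}.
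\end{proof}

\begin{thm}\label{range}
Let $1<r<\infty$. Each of $P$ and $P^+$ is bounded on $L^r(\Omega)$ if and only if $p<r<q$.
\end{thm}
\begin{proof}
Sufficiency was proved after \eqref{strong}, and there is nothing more to prove if $N=1$. If $N\ge2$, the bounded function $f_0$ of Theorem \ref{endpoints} has $Pf_0\notin L^q$. This excludes $r\ge q$, and duality excludes $r\le p$.
\end{proof}

\begin{thm}\label{orlicz}
Let $N=1$. Then $P$ maps an Orlicz space $X$ to $L^{1,\infty}$ if and only if $X\subset L(\log L)^{n-1}$.
\end{thm}
\begin{proof}
For $\lambda\ge1$, \eqref{mod1} gives $\mu\{P^+|f|>\lambda\}\lesssim\lambda^{-1}\int\Psi_{n-1}(|f|)\,d\mu$. Since $\mu$ is finite, this proves sufficiency.

Conversely, let $\mu(E)=t\le1/2$. Theorem \ref{main} with $f=1_E$ and $g=1$ gives $\tilde f$ with $\tilde f^*\le(1_E)^*$ and $\|P\tilde f\|_1\gtrsim t\ell(t)^n$. Suppose that $P$ maps $X$ to $L^{1,\infty}$. Estimate $(P\tilde f)^*$ by the $L^2$ bound on $(0,t)$ and by the weak bound on $(t,1)$. This gives $\|P\tilde f\|_1\lesssim t+\|1_E\|_X\,\ell(t)$. Hence $\|1_E\|_X\gtrsim t\ell(t)^{n-1}$ for small $t$. If $\Theta$ is the Young function of $X$, then $\|1_E\|_X=1/\Theta^{-1}(1/t)$. It follows that $\Theta(s)\gtrsim s\log^{n-1}s$ for large $s$.
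\end{proof}

\begin{rmk}
On $\mathbb H$, Theorem \ref{endpoints} shows that $L^{4/3,1}$ is the largest rearrangement-invariant space mapped to $L^{4/3,\infty}$. That $P$ maps it to $L^{4/3}$ was noted in \cite[Remark 4.4]{HW}. The failure for $L^{4/3}(\log L)^{1/3}$ also has an elementary proof, for which we claim no priority. The functions
\[
f_\delta(z)=\frac{\bar z_2|z_2|^{-4}}{\log(1/|z_2|)\log\log(1/|z_2|)}\,1_{\{\delta<|z_2|<e^{-e}\}}
\]
are bounded in that space. But $Pf_\delta=c_\delta/z_2$, where $c_\delta\approx\log\log\log(1/\delta)$ tends to infinity.
\end{rmk}

\begin{rmk}
The domain $\{|z_1|^2<|z_2|,\ |z_2|^2<|z_1|\}$ has $\V=\{(1,2),(2,1)\}$. Here $m=2$ but $\nu=1$, so weak type $(3,3)$ holds and the condition $m=1$ of \cite{CH} is not necessary. Every value allowed by Lemma \ref{rank} occurs. For $1\le k\le n-1$, the part of the unit polydisc where $|z_n|<|z_1\cdots z_k|$ has
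\[
\V=\{e_1+e_n,\dots,e_k+e_n,e_{k+1},\dots,e_n\}.
\]
Thus $N=2$, and $\gamma=e_{k+1}+\dots+e_n$ shows that $\nu=k$.
\end{rmk}

\begin{rmk}
Some restriction on the Reinhardt domain is needed. With irrational exponents in \eqref{omega}, the interval of boundedness can shrink to $\{2\}$ \cite{EM}. For general Reinhardt domains, the interval is not determined by which monomials are integrable, and it can be closed \cite{Z}. Our results do not cover those domains.
\end{rmk}

\end{document}
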